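\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cWp}{\mathcal{W}_p}
\newcommand{\cWpa}[1]{\left[\cWp^p(#1)\right]^\alpha}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Short proofs for a Wasserstein isoperimetric problem]{Short proofs of existence and stability for an isoperimetric problem with a Wasserstein interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Candau-Tilh and Goldman on the sum of the perimeter and an exterior transport energy. At fixed volume, minimizers exist for all values of the parameters, and they are balls when the transport term has a small weight. We use neither concentration-compactness nor regularity theory, and we improve the bounds on the number and size of the components of a minimizer.
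\end{abstract}

\maketitle

\section{Introduction}

This paper deals with an isoperimetric problem which originates in the model of lipid bilayers of Peletier and R\"oger \cite{PeRo}. For $p\ge1$ and two sets $E,F\subset\R^d$ of equal finite volume, let $W_p^p(E,F)$ be the infimum of $\int|x-y|^p\,d\pi$ among the non-negative measures $\pi$ on $\R^d\times\R^d$ with marginals $\chi_E$ and $\chi_F$. The cost of moving $E$ out of itself is
\begin{equation}\label{def:Wp}
 \cWp(E)=\inf\left\{W_p(E,F)\ :\ |F|=|E|,\ |F\cap E|=0\right\}.
\end{equation}
Write $P$ for the perimeter and $\omega_d$ for the volume of the unit ball $B_1$. Given $\lambda,\alpha>0$, the problem is
\begin{equation}\label{def:minprob}
 \inf_{|E|=\omega_d}\E_\lambda(E),\qquad\text{where}\quad \E_\lambda(E)=P(E)+\lambda\cWpa{E}.
\end{equation}
Our purpose is to give simpler proofs of both main results of Candau-Tilh and Goldman \cite{CG}. The first one concerns existence. As in \cite{CG}, topological statements about a minimizer $E$ refer to its closed representative, that is, to the support of the measure $\chi_E\,dx$.

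\begin{theorem}\label{thm:exist}
Let $d\ge2$, $p\ge1$, $\alpha>0$ and $\lambda>0$, and set $L=(1+\lambda)^{\frac1{1+\alpha p}}$. The infimum in \eqref{def:minprob} is attained. Each minimizer has finitely many connected components $E^1,\dots,E^I$, and for some $C=C(d,p,\alpha)>0$,
\begin{equation}\label{eq:bounds}
 \sum_{i=1}^I\diam(E^i)\le CL^{d-1},\qquad \min_i\diam(E^i)\ge\frac1{CL},\qquad I\le CL^d .
\end{equation}
\end{theorem}

Since $L\ge1$, this contains \cite[Theorem 1.1]{CG}, which has $L^{1+p}$ in place of $L$ in \eqref{eq:bounds}. Existence was known earlier in the plane \cite{BCL} and for small $\lambda$ under a restriction on the exponents \cite{XZ}. For $\alpha=1/p$ and all $\lambda$, it was proved independently of \cite{CG} by Novack, Topaloglu and Venkatraman \cite{NTV}. Both \cite{CG} and \cite{NTV} keep track of the pieces of a minimizing sequence as they drift apart. Both also need a Lipschitz estimate for $\cWp^p$ in $L^1$ and, when $\alpha<1$, a lower bound on $\cWp$.

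None of these steps appears here. We rely instead on the fact that $\cWp$ does not increase when mass is removed. Given a competitor $E$, we minimize $P(G)+\Lambda|E\setminus G|$ among its subsets $G$. This problem is compact and does not involve $\cWp$. Dilating the solution back to volume $\omega_d$ gives a competitor which is at least as good as $E$, and which has a bounded number of components of bounded size. These can be moved into a fixed ball, where the direct method applies. The argument uses only textbook facts on sets of finite perimeter, and no theorem from optimal transport.

\medskip

The second result is \cite[Theorem 1.2]{CG}.

\begin{theorem}\label{thm:ball}
Let $d\ge2$, $p\ge1$ and $\alpha>0$. There is $\lambda_0=\lambda_0(d,p,\alpha)>0$ such that for $0<\lambda\le\lambda_0$ the minimizers of \eqref{def:minprob} are exactly the balls of radius one.
\end{theorem}

The proof in \cite{CG} starts from a minimizer and shows that it is nearly spherical, using the quantitative isoperimetric inequality and the regularity theory for almost minimizers of the perimeter. It then combines Fuglede's estimate with a lower bound on $\cWp$ obtained from the Kantorovich potentials of the ball. We keep this last idea, but we compare the ball directly with an arbitrary set. Existence, regularity and Fuglede's estimate are then replaced by one elementary inequality, proved by slicing with spheres (Proposition \ref{prop:per}). The only deep result we quote is the usual quantitative isoperimetric inequality \cite{FMP}.

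\medskip

\textbf{Related results in the literature.}
Cutting and rescaling a competitor in order to bound its diameter is a known device in spectral optimization, see Mazzoleni and Pratelli \cite{MP}. Our existence proof is closest in spirit to the surgery of Bucur and Mazzoleni \cite{BM}, which is based on Bucur's shape subsolutions \cite{Bucur}. The auxiliary problem among subsets is classical in the theory of variational mean curvatures \cite{BGT}. For \eqref{def:minprob}, the reduction to a uniformly bounded minimizing sequence was already the strategy behind the partial results of \cite{BCL,XZ}. The approach of \cite{CG} has been extended to general energies in \cite{CT}. The relaxed and dual forms of \eqref{def:Wp} are studied in \cite{CGM}.

The estimate \eqref{eq:Jdelta} below is not new, since it follows from the strong isoperimetric inequality of Fusco and Julin \cite{FJ}. Julin \cite{Julin} used that inequality to prove the minimality of the ball in the liquid drop model, and our proof of Theorem \ref{thm:ball} follows the same pattern. However, \cite{FJ} itself rests on regularity theory and on Fuglede's estimate. Hensel and Laux \cite{HL} recently gave a proof without regularity theory, by means of a calibration, graph approximations and a spectral argument. We use neither result, although the first step in the proof of Proposition \ref{prop:per} is the calibration identity of \cite{HL} for a different vector field.

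\section{The non-local energy}

All sets are Borel, and we identify absolutely continuous measures with their densities. Let $|E|<\infty$. A non-negative measure $\pi$ on $\R^d\times\R^d$ is a \emph{plan for $E$} if its marginals satisfy $\pi_1=\chi_E$ and $\pi_2\le\chi_{E^c}$. Its \emph{cost} is $\int|x-y|^p\,d\pi$. The facts in this section are known (see \cite{BCL,XZ,CG}), and we prove them directly from the definition.

\begin{lemma}\label{lem:relax}
The quantity $\cWp^p(E)$ is the infimum of the costs of the plans for $E$.
\end{lemma}

\begin{proof}
If $F$ is admissible in \eqref{def:Wp}, any measure with marginals $\chi_E$ and $\chi_F$ is a plan for $E$. Conversely, let $\pi$ be a plan for $E$, and divide $\R^d$ into cubes $Q$ of diameter $\eps$. Since $\pi_2(Q)\le|Q\setminus E|$, we can choose $F_Q\subset Q\setminus E$ with $|F_Q|=\pi_2(Q)$. Spread the mass arriving in $Q$ uniformly over $F_Q$. This moves each endpoint by at most $\eps$, so by Minkowski's inequality
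\[
 \cWp(E)\le W_p\Big(E,\bigcup_QF_Q\Big)\le\Big(\int|x-y|^p\,d\pi\Big)^{\frac1p}+\eps|E|^{\frac1p}.
\]
We conclude by letting $\eps\to0$.
\end{proof}

Clearly $\cWp$ is invariant under translations and finite on bounded sets, and $\cWp^p(tE)=t^{d+p}\cWp^p(E)$ for $t>0$. We need three further properties.

\begin{proposition}\label{prop:W}
Let $|E|<\infty$ and $R>0$.
\begin{itemize}
 \item[(i)] If $E^1,\dots,E^I$ are disjoint subsets of $E$, then $\sum_i\cWp^p(E^i)\le\cWp^p(E)$. In particular $\cWp$ is monotone with respect to inclusion.
 \item[(ii)] If $E=\bigcup_{i=1}^IE^i$, with $E^i\subset B_R(z_i)$ and $|z_i-z_j|\ge8R$ for $i\ne j$, then $\sum_i\cWp^p(E^i)=\cWp^p(E)$.
 \item[(iii)] If $E_n\subset B_R$ and $E_n\to E$ in $L^1$, then $\cWp(E)\le\liminf_n\cWp(E_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
The restriction to $E^i\times\R^d$ of a plan for $E$ is a plan for $E^i$. This gives (i).

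Next we show that if $E\subset B_R$, it is enough to consider plans concentrated on $B_R\times B_{4R}$. Let $\pi$ be a plan for $E$, and let $\pi'$ be its restriction to $\{|y|\ge4R\}$. The room left in $B_{2R}$ is $\sigma=\chi_{B_{2R}}(1-\chi_E-\pi_2)\ge0$. Its mass is at least $|B_{2R}|-2|E|\ge|B_R|$, and hence at least the mass of $\pi'$. Therefore
\[
 \pi-\pi'+\pi'_1\otimes\frac{\sigma}{\sigma(\R^d)}
\]
is a plan for $E$ concentrated on $B_R\times B_{4R}$. It costs no more than $\pi$, because the rerouted mass travelled at least $3R$ and now travels at most $3R$.

In (ii) the balls $B_{4R}(z_i)$ are disjoint, so a sum of such localized plans for the sets $E^i$ is a plan for $E$. Together with (i), this proves (ii).

For (iii), take localized plans for $E_n$ whose cost is at most $\cWp^p(E_n)+1/n$. They are supported in a fixed compact set, so they converge weakly along a subsequence realizing the lower limit. The limit is a plan for $E$, and the costs converge.
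\end{proof}

\section{Existence of minimizers}

Let $\Lambda>0$. We say that a set $E$ of finite volume and finite perimeter is a \emph{$\Lambda$-subsolution} if
\begin{equation}\label{def:sub}
 P(E)\le P(G)+\Lambda|E\setminus G|\qquad\text{for every }G\subset E.
\end{equation}
We first show that only subsolutions matter in \eqref{def:minprob}, and then describe their components.

\subsection{Reduction to subsolutions}

Set $q=\max\{1,\alpha(1+p/d)\}$. By scaling,
\begin{equation}\label{eq:scale}
 \E_\lambda(tG)\le t^{dq}\,\E_\lambda(G)\qquad\text{for }t\ge1.
\end{equation}

\begin{proposition}\label{prop:trim}
Let $|E|=\omega_d$ and $q\,\E_\lambda(E)<\Lambda\omega_d$. Then either $E$ is a $\Lambda$-subsolution, or there is a $\Lambda$-subsolution $E'$ with $|E'|=\omega_d$ and $\E_\lambda(E')<\E_\lambda(E)$.
\end{proposition}

\begin{proof}
Let $G$ minimize $P(G)+\Lambda|E\setminus G|$ among the subsets of $E$. Such a set exists. Indeed, a minimizing sequence has bounded perimeter, so a subsequence converges in $L^1_{loc}$. It converges in $L^1$ because it is dominated by $\chi_E$, and the perimeter is lower semi-continuous. Comparing $G$ with its own subsets, we see that $G$ is a $\Lambda$-subsolution.

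Write $|G|=(1-\theta)\omega_d$. If $\theta=0$, then $E$ is a $\Lambda$-subsolution, so assume that $\theta>0$. Comparing $G$ with $E$ gives $P(G)\le P(E)-\Lambda\omega_d\theta$, and $\cWp(G)\le\cWp(E)$ by monotonicity. With Bernoulli's inequality we obtain
\[
 0\le\E_\lambda(G)\le\E_\lambda(E)-\Lambda\omega_d\theta<(1-q\theta)\,\E_\lambda(E)\le(1-\theta)^q\,\E_\lambda(E).
\]
In particular $\theta<1$. Let $t=(1-\theta)^{-1/d}>1$ and $E'=tG$. Then $|E'|=\omega_d$, and $\E_\lambda(E')<\E_\lambda(E)$ by \eqref{eq:scale}. Finally, by scaling $E'$ is a $(\Lambda/t)$-subsolution, and therefore a $\Lambda$-subsolution.
\end{proof}

\subsection{Connected components of subsolutions}

The next statement rests on the classical proof of the lower density estimate (compare \cite[Theorem 21.11]{Maggi}), which uses only inner competitors.

\begin{proposition}\label{prop:comp}
Let $E$ be a $\Lambda$-subsolution with $|E|=\omega_d$. The support of $\chi_E\,dx$ is compact and coincides with $E$ up to a null set. It has finitely many connected components $E^1,\dots,E^I$, and
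\[
 \sum_{i=1}^I\diam(E^i)\le4^{d+1}\Lambda^{d-1},\qquad\min_i\diam(E^i)\ge\frac1{4\Lambda},\qquad I\le(4\Lambda)^d.
\]
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $A$ be any $\Lambda$-subsolution and let $K$ be the support of $\chi_A\,dx$. Fix $x\in K$ and set $m(r)=|A\cap B_r(x)|>0$. For a.e.\ $r>0$ we have (see \cite[Theorem 16.3]{Maggi})
\[
 P(A\cap B_r(x))+P(A\setminus B_r(x))=P(A)+2m'(r).
\]
By the isoperimetric inequality and \eqref{def:sub} with $G=A\setminus B_r(x)$,
\[
 d\omega_d^{1/d}m^{1-1/d}\le P(A\cap B_r(x))\le2m'+\Lambda m\le2m'+\Lambda r\,\omega_d^{1/d}m^{1-1/d}.
\]
If $r\le1/\Lambda$, then $\Lambda r\le d/2$ and we get $(m^{1/d})'\ge\omega_d^{1/d}/4$. Hence
\begin{equation}\label{eq:dens}
 |A\cap B_r(x)|\ge\omega_d(r/4)^d\qquad\text{for }x\in K\text{ and }r\le1/\Lambda.
\end{equation}
By Lebesgue's density theorem $|K\setminus A|=0$, while $|A\setminus K|=0$ by definition of the support. Moreover, by \eqref{eq:dens}, a family of points of $K$ with mutual distances at least $2/\Lambda$ has at most
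\[
 N(A)=(4\Lambda)^d\,|A|/\omega_d
\]
elements. Taking a maximal family, we cover $K$ with at most $N(A)$ balls of radius $2/\Lambda$. In particular $K$ is compact.

\emph{Step 2.} By Step 1 we may replace $E$ by the compact support of $\chi_E\,dx$. Let $A$ be a non-empty subset of $E$ which is both open and closed in $E$. Then $A$ is at positive distance from $E\setminus A$. Thus $A$ is the support of $\chi_A\,dx$, and $P(E)=P(A)+P(E\setminus A)$. Testing \eqref{def:sub} with $G\cup(E\setminus A)$ for $G\subset A$, we find that $A$ is a $\Lambda$-subsolution. By Step 1 it is covered by at most $N(A)$ balls of radius $2/\Lambda$, so $N(A)\ge1$.

A partition of $E$ into such sets therefore has at most $N(E)=(4\Lambda)^d$ elements. Choose one with as many elements as possible. Its elements are connected, so they are the components $E^i$. The lower bound on their diameters follows from
\[
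 1\le N(E^i)\le\big(4\Lambda\diam(E^i)\big)^d.
\]
The projection of $E^i$ on any line is an interval, which is covered by at most $N(E^i)$ intervals of length $4/\Lambda$. Hence $\diam(E^i)\le4N(E^i)/\Lambda$, and it remains to sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}
Let $e$ be the infimum in \eqref{def:minprob}. As in \cite{CG}, we test with $n=\lceil L^d\rceil$ distant balls of radius $r=n^{-1/d}$. Since $L\le1/r\le2L$ and $\lambda\le L^{1+\alpha p}$, Proposition \ref{prop:W} (ii) gives
\[
 e\le r^{-1}P(B_1)+\lambda r^{\alpha p}\cWpa{B_1}\le C_0L,\qquad C_0=C_0(d,p,\alpha).
\]
Set $\Lambda=q(C_0+1)L/\omega_d$. Then Proposition \ref{prop:trim} applies to every competitor with energy less than $e+1$. In particular every minimizer is a $\Lambda$-subsolution, and \eqref{eq:bounds} follows from Proposition \ref{prop:comp}.

Proposition \ref{prop:trim} also provides a minimizing sequence $(E_n)$ made of $\Lambda$-subsolutions. By Proposition \ref{prop:comp}, each $E_n$ is a disjoint union of at most $(4\Lambda)^d$ compact sets of diameter less than $R=4^{d+2}\Lambda^{d-1}$. Translate the $i$-th of them into $B_R(z_i)$, where $z_i=(8Ri,0,\dots,0)$. This preserves the volume and the perimeter. By Proposition \ref{prop:W} (i) and (ii), it does not increase $\cWp$.

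We have thus found a minimizing sequence which lies in a fixed ball. Its perimeters are bounded, so a subsequence converges in $L^1$ to a set $E$ with $|E|=\omega_d$. By the lower semi-continuity of the perimeter and Proposition \ref{prop:W} (iii), $\E_\lambda(E)\le e$.
\end{proof}

\section{Minimality of the ball for small $\lambda$}

This section is independent of the previous one. Throughout, $E$ is a set of finite perimeter with $|E|=\omega_d$, and $\delta(E)=P(E)-P(B_1)\ge0$ is its isoperimetric deficit. The quantitative isoperimetric inequality \cite{FMP} states that, after a suitable translation of $E$,
\begin{equation}\label{eq:FMP}
 |E\Delta B_1|^2\le C(d)\,\delta(E).
\end{equation}
For radial functions we write $g(x)=g(|x|)$. We measure the distance from $E$ to $B_1$ by
\[
 J(E)=\int_{E\Delta B_1}w,\qquad\text{where}\quad w(r)=\min\{1,|r-1|\}.
\]
If $g$ is radial, bounded and Lipschitz continuous, then $|g-g(1)|\le C(g)\,w$. Since $|E|=|B_1|$, it follows that
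\begin{equation}\label{eq:radial}
 \int_{B_1}g-\int_Eg=\int(\chi_{B_1}-\chi_E)\big(g-g(1)\big)\le C(g)\,J(E).
\end{equation}
The following two estimates relate $J$ to the two terms of the energy. They are proved in the next subsections.

\begin{proposition}\label{prop:per}
There is $C=C(d)$ such that $J(E)\le\delta(E)+C|E\Delta B_1|^2$.
\end{proposition}

\begin{proposition}\label{prop:transp}
There is $C=C(d,p,\alpha)$ such that $\cWpa{B_1}-\cWpa{E}\le CJ(E)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Translate $E$ so that \eqref{eq:FMP} holds. By Proposition \ref{prop:per},
\begin{equation}\label{eq:Jdelta}
 J(E)\le C(d)\,\delta(E).
\end{equation}
Proposition \ref{prop:transp} then gives $C_1=C_1(d,p,\alpha)>0$ such that
\[
 \E_\lambda(E)-\E_\lambda(B_1)\ge(1-C_1\lambda)\,\delta(E).
\]
For $\lambda\le1/(2C_1)$ the right-hand side is non-negative. By \eqref{eq:FMP}, it vanishes only if $|E\Delta B_1|=0$.
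\end{proof}

\subsection{Proof of Proposition \ref{prop:per}}

We slice $E\Delta B_1$ with the spheres $\partial B_r$. Small slices are controlled by their boundary, and large slices can occur only when $w(r)$ is small.

\begin{proof}
We can approximate $E$ in $L^1$ and in perimeter by bounded smooth open sets (see \cite[Chapter 13]{Maggi}), and restore the volume by a dilation. We may therefore assume that $E$ is bounded and smooth, with outer normal $\nu$. Set $M=\delta(E)+J(E)$ and
\[
 s(r)=\cH^{d-1}\big((E\Delta B_1)\cap\partial B_r\big),\qquad\ell(r)=\cH^{d-2}(\partial E\cap\partial B_r),
\]
so that $J(E)=\int_0^\infty ws\,dr$ and $|E\Delta B_1|=\int_0^\infty s\,dr$. In this proof $C$ depends only on $d$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:step1}
 \int_{\partial E}w^2\,d\cH^{d-1}+\int_0^\infty w\ell\,dr\le CM.
\end{equation}
The field $X(x)=2x/(1+|x|^2)$ is the outer normal on $\partial B_1$, and $\Div X$ is radial, bounded and Lipschitz continuous. By the divergence theorem and \eqref{eq:radial},
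\[
 \int_{\partial E}\frac{|x-\nu|^2}{1+|x|^2}=\int_{\partial E}(1-X\cdot\nu)=\delta(E)+\int_{B_1}\Div X-\int_E\Div X\le CM.
\]
Let $h=\min\{1,|x-\nu|\}$. From $|x|\le1+|x-\nu|$ we get $1+|x|^2\le5\max\{1,|x-\nu|^2\}$, and thus $\int_{\partial E}h^2\le CM$.

On $\partial E$ we have $w\le h$ by the triangle inequality. The tangential gradient of $x\mapsto|x|$ has norm $\gamma=(1-(\nu\cdot x/|x|)^2)^{1/2}$. This is the distance from $\nu$ to the line $\R x$, so $\gamma\le h$ as well. By the coarea formula $\int_0^\infty w\ell\,dr=\int_{\partial E}w\gamma$, and \eqref{eq:step1} follows.

\emph{Step 2.} We show that
\begin{equation}\label{eq:step2}
 w(r)^2s(r)\le CM\qquad\text{for a.e.\ }r>0.
\end{equation}
The field $Y=w^2x/|x|$ is Lipschitz continuous away from the origin, vanishes on $\partial B_1$, and satisfies $\Div Y=2ww'+(d-1)w^2/|x|\ge-2w$. The boundary of $D=(E\Delta B_1)\setminus B_r$ lies in $\partial E\cup\partial B_1\cup\partial B_r$. For a.e.\ $r$, the divergence theorem on $D$ gives
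\[
 -2J(E)\le\int_D\Div Y\le\int_{\partial E}w^2\,d\cH^{d-1}-w(r)^2s(r).
\]
Together with \eqref{eq:step1}, this proves \eqref{eq:step2}.

\emph{Step 3.} By Sard's theorem, for a.e.\ $r$ the slice $(E\Delta B_1)\cap\partial B_r$ has the smooth relative boundary $\partial E\cap\partial B_r$. If it covers at most half of $\partial B_r$, the isoperimetric inequality on the sphere gives
\[
 s(r)\le Cs(r)^{\frac1{d-1}}\ell(r).
\]
The constant is independent of $r$ by scaling. For $d=2$, the inequality only says that such a slice has an endpoint if it is not empty.

Let $\eps\in(0,1/2)$ and $\eta=\frac12\cH^{d-1}(\partial B_\eps)$. Almost every $r$ falls into one of three cases.
\begin{itemize}
 \item If $r<\eps$, then $w\ge1/2$, so $ws\le CM$ by \eqref{eq:step2}.
 \item If $r\ge\eps$ and $s\le\eta$, then $ws\le C\eps\,w\ell$ by the isoperimetric inequality above.
 \item If $r\ge\eps$ and $s>\eta$, then $ws\le(CM/\eta)^{1/2}s$ by \eqref{eq:step2}.
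\end{itemize}
Integrating in $r$, and using \eqref{eq:step1} and Young's inequality, we find
\[
 J(E)\le C\eps M+\Big(\frac{CM}{\eta}\Big)^{\frac12}|E\Delta B_1|\le(C+1)\eps M+\frac{C}{\eps\eta}|E\Delta B_1|^2.
\]
Choose $\eps=\eps(d)$ with $(C+1)\eps\le1/2$. Since $M=\delta(E)+J(E)$, we conclude by absorbing $J(E)/2$ into the left-hand side.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transp}}

Following \cite{CG}, we use the Kantorovich potentials of the ball. We define them on all of $\R^d$ by a formula which covers every $p\ge1$.

\begin{proof}
Let $\rho=2^{1/d}$ and $\tau(t)=(t^d-1)_+^{1/d}$, so that $0<t-\tau(t)\le1$ for $t>0$. Set
\[
 u(y)=\int_{\min\{|y|,\rho\}}^{\rho}p\,\big(t-\tau(t)\big)^{p-1}\,dt,\qquad v(x)=\inf_{z\in\R^d}\big\{|z|^p+u(x+z)\big\}.
\]
The function $u$ is radial, non-negative and $p$-Lipschitz, and it vanishes outside $B_\rho$. Hence $v$ is also radial and $p$-Lipschitz, and $0\le v\le u$. By definition $|x-y|^p\ge v(x)-u(y)$ for all $x,y$. Thus $W_p^p(E,F)\ge\int_Ev-\int_Fu$ for every $F$ admissible in \eqref{def:Wp}. Since $u\ge0$, this yields
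\begin{equation}\label{eq:dual}
 \cWp^p(E)\ge\int_Ev-\int_{E^c}u=\int_E(u+v)-\int_{\R^d}u.
\end{equation}

We claim that equality holds for $E=B_1$. Let $0<r=|x|<1$. Since $u$ is radial, $v(x)$ is the minimum over $t\ge0$ of $|t-r|^p+u(t)$. This function decreases on $(0,r)$ and increases on $(\rho,\infty)$. On $(r,\rho)$ its derivative is
\[
 p(t-r)^{p-1}-p\big(t-\tau(t)\big)^{p-1},
\]
which is non-positive where $\tau(t)\le r$ and non-negative where $\tau(t)\ge r$. The minimum is therefore attained at $t=(1+r^d)^{1/d}$. In other words,
\[
 v(x)=|T(x)-x|^p+u(T(x)),\qquad\text{where}\quad T(x)=(1+|x|^d)^{\frac1d}\frac{x}{|x|}.
\]
The map $T$ preserves directions and adds $1$ to $|x|^d$, so it sends the Lebesgue measure on $B_1$ to the Lebesgue measure on $B_\rho\setminus B_1$. Hence
\[
 \cWp^p(B_1)\le\int_{B_1}|T(x)-x|^p\,dx=\int_{B_1}v-\int_{B_1^c}u.
\]
This proves the claim, and shows that $\cWp^p(B_1)=\int_{B_1}|T(x)-x|^p\,dx>0$.

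Subtracting \eqref{eq:dual} from the equality for $B_1$, and applying \eqref{eq:radial} to $g=u+v$, we obtain
\[
 \cWp^p(B_1)-\cWp^p(E)\le C(d,p)\,J(E).
\]
To pass to the power $\alpha$, we may assume that $a=\cWp^p(E)/\cWp^p(B_1)\le1$. The conclusion then follows from $1-a^\alpha\le\max\{1,\alpha\}(1-a)$.
\end{proof}

\end{document}
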